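# Linearly normal varieties with hyperbolic hyperplane sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every smooth complex projective variety of dimension $N\ge2$ is birational to a smooth linearly normal variety in $\mathbb P^{2N+1}$ whose hyperplane sections are all hyperbolic and contain no subvariety of small geometric genus. This disproves a conjecture of Ciliberto, Flamini and Zaidenberg on rational varieties, in every dimension and for every genus.

## 1. Introduction

The *geometric genus* $p_g(S)$ of a complex projective variety $S$ is the number of independent holomorphic forms of top degree on a resolution of $S$. Subvarieties will always be closed, irreducible and of positive dimension. An integer $g\ge0$ is an *$s$-gap* of a variety $D$ if $D$ has no $s$-dimensional subvariety of geometric genus $g$.

Very general hypersurfaces of large degree have gaps, by the work of Clemens [3], Ein [4], Xu [12] and Voisin [11]. Ciliberto, Flamini and Zaidenberg [2] showed that for surfaces in $\mathbb P^3$ these gaps disappear once the surface is allowed to move: for all $d$ and $g$, some smooth surface of degree $d$ contains a curve of genus $g$. They proposed the following extension.

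**Conjecture** ([2]). *Let $X$ be a smooth rational variety of dimension $n+1$ and $L$ a very ample line bundle on $X$. For every $s\in\{1,\dots,n-1\}$ and $g\ge0$, some smooth $D\in|L|$ contains an $s$-dimensional subvariety of geometric genus $g$.*

Here we construct counterexamples. It is essential that $|L|$ is a complete linear system. The methods of the papers quoted above produce small incomplete systems none of whose members contains a subvariety of low genus, as we explain in section 2. The problem is to make such a system complete and very ample on a variety of prescribed birational type.

We do this as follows. Let $Y$ have dimension $N$, and start with a system of the above kind on $Q=(\mathbb P^1)^{2N+2}$ whose base locus $B$ is finite. In section 3 we use a tower of pencils to construct a birational model of $Y$ with a map to $Q$. The map passes through $B$ with prescribed jets, and pulling back along it creates no new sections. After the points over $B$ are blown up, the system is complete. In section 4 we show that it is very ample and deduce our main result.

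**Theorem.** *Let $Y$ be a smooth projective variety of dimension $N\ge2$ and let $g\ge0$. There are a smooth projective variety $X$, a birational morphism $X\to Y$ and a very ample line bundle $L$ on $X$ with $h^0(L)=2N+2$, such that for every $D\in|L|$:*

(a) *every subvariety of $D$ is of general type and has geometric genus greater than $g$;*

(b) *$D$ is Kobayashi hyperbolic.*

Taking $Y=\mathbb P^{n+1}$ gives the following.

**Corollary.** *The Conjecture is false for every $n\ge2$, every $s\in\{1,\dots,n-1\}$ and every $g\ge0$, even if singular divisors $D$ are allowed.*

The case $X=\mathbb P^{n+1}$ is singled out in [2]. In section 5 we observe that there the assertion does hold if $s\le n-2$ or $g=0$. We do not decide it for $X=\mathbb P^{n+1}$ when $s=n-1\ge2$ and $g\ge1$. We also leave open the analogous question of [2] for Fano varieties.

## 2. Existence of admissible linear systems

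Fix $g\ge0$. We call sections $f_0,\dots,f_r$ of a line bundle on a projective variety $V$ *admissible* if every linear combination $f$ of them, with coefficients not all zero, has the following properties:

1. every subvariety on which $f$ vanishes is of general type and has geometric genus greater than $g$;
2. every holomorphic map from $\mathbb C$ to the zero set of $f$ is constant.

Admissibility is preserved by restriction to a subvariety of $V$. Let $R_b$ denote the space of forms of degree $b$ on $\mathbb P^M$.

**Proposition 2.1.** *Let $M,r\ge1$. For every sufficiently large multiple $b$ of $2r$, the admissible tuples are Zariski dense in $R_b^{r+1}$.*

For property 1 we use the variational method of [3], [4], [11], adapted to families of hypersurfaces of bounded codimension. Codimension estimates of a similar kind are obtained in another way by Riedl and Yang [9]. We begin with an elementary fact.

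**Lemma 2.2.** *Let $\varphi:\tilde S\to S$ be a resolution of a subvariety $S\subset\mathbb P^M$, let $\Delta$ be an effective divisor on $\tilde S$, and let $U\subset R_{2r}$ be a subspace of codimension at most $r$. There are $\beta\in U$ and $h\in R_r$, neither identically zero on $S$, such that on $\tilde S$*
$$\min(\operatorname{div}\beta,\Delta)\le\operatorname{div}h .$$

**Proof:** A scheme of length $r+1$ imposes independent conditions on $R_{2r}$. Hence the base scheme of $U$ is finite, of length at most $r$. In particular a general $\beta\in U$ is not identically zero on $S$.

If the base scheme has length $l$ at a point, its ideal contains the $l$-th power of the maximal ideal there. So its ideal sheaf has a section $h$ which is a product of $r$ linear forms, none identically zero on $S$. Along each component of $\Delta$, a general $\beta\in U$ vanishes to the same order as the base ideal, and hence to order at most that of $h$. $\square$

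**Lemma 2.3.** *Let $b=2re$, where $e$ is an integer with $re\ge g+1+(2r+1)M$. Then a very general tuple in $R_b^{r+1}$ has property 1.*

**Proof:** By symmetry it suffices to treat the combinations $f=f_0+\lambda_1f_1+\dots+\lambda_rf_r$. Consider the triples $((f_i),\lambda,S)$ such that $f$ vanishes on the subvariety $S$. Using Hilbert schemes, resolution of singularities and generic smoothness, we divide them into countably many smooth families $T$ with two properties:

- there are a smooth projective morphism $\mathcal S\to T$ and a morphism $\varphi:\mathcal S\to\mathbb P^M$ which resolves $S$ on each fibre;
- the projection $T\to R_b^{r+1}$ is either not dominant or a submersion.

A very general tuple occurs only in families of the second kind. Fix a point of such a family, and let $\tilde S$ be the corresponding fibre of $\mathcal S$. All twists on $\tilde S$ refer to $\varphi^*\mathcal O(1)$. Put
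$$\mathcal N=\operatorname{coker}(T_{\tilde S}\to\varphi^*T_{\mathbb P^M}).$$
Since $f$ vanishes on $S$, its differential is a homomorphism $df:\mathcal N\to\mathcal O(b)$.

Let $W\subset R_b$ consist of those $v$ for which some tangent vector to $T$ has zero $\lambda$-component and maps to $(v,0,\dots,0)$. Then $W$ has codimension at most $r$. For $v\in W$ choose such a vector, lift it locally to $\mathcal S$ and apply $d\varphi$. This gives a section $\nu(v)\in H^0(\mathcal N)$. Differentiating the identity $f\circ\varphi=0$ on $\mathcal S$ yields
$$df(\nu(v))=-v. \tag{2.1}$$

Next we construct a chain of products in $W$. For any $P\in R_{b-2r}$, the space $\{\beta\in R_{2r}: P\beta\in W\}$ has codimension at most $r$, so Lemma 2.2 applies to it. This gives first a product $v_0=\alpha_1\cdots\alpha_e\in W$ of forms $\alpha_j\in R_{2r}$, none identically zero on $S$. We then replace the factors one at a time, using Lemma 2.2 with $\Delta=\operatorname{div}v_0$. We obtain $\beta_j\in R_{2r}$ and $h_j\in R_r$, none identically zero on $S$, with
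$$v_j:=\beta_1\cdots\beta_j\,\alpha_{j+1}\cdots\alpha_e\in W,\qquad \min(\operatorname{div}\beta_j,\operatorname{div}v_0)\le\operatorname{div}h_j .$$
Summing these inequalities gives
$$\min(\operatorname{div}v_e,\operatorname{div}v_0)\le\operatorname{div}(h_1\cdots h_e). \tag{2.2}$$

Since $\alpha_jv_j=\beta_jv_{j-1}$, equation (2.1) shows that $df$ annihilates the sections
$$\sigma_j=\alpha_j\nu(v_j)-\beta_j\nu(v_{j-1})\in H^0(\mathcal N(2r)).$$
At the generic point of $\tilde S$, choose a basis $\sigma_{j_1},\dots,\sigma_{j_u}$ of their span. By (2.1), $\nu(v_0)$ does not lie in this span. As $T_{\mathbb P^M}$ is globally generated, we can complete $\nu(v_0),\sigma_{j_1},\dots,\sigma_{j_u}$ to a basis of the generic fibre of $\mathcal N$ by the images of vector fields $\theta_1,\dots,\theta_t$ on $\mathbb P^M$.

There is a natural homomorphism
$$\textstyle\bigwedge^{M-\dim S}\mathcal N\longrightarrow \mathcal Hom(\det T_{\tilde S},\varphi^*\det T_{\mathbb P^M})=\omega_{\tilde S}(M+1),$$
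which is an isomorphism at the generic point. Through it we get regular sections
$$\eta_j=\nu(v_j)\wedge\sigma_{j_1}\wedge\dots\wedge\sigma_{j_u}\wedge\theta_1\wedge\dots\wedge\theta_t\in H^0(\omega_{\tilde S}(M+1+2ru)),$$
with $\eta_0\ne0$. Each $\sigma_j$ lies in the chosen span, so $\alpha_j\eta_j=\beta_j\eta_{j-1}$. Therefore the rational section $\eta=\eta_j/v_j$ does not depend on $j$.

The polar divisor of $\eta$ is bounded by both $\operatorname{div}v_0$ and $\operatorname{div}v_e$. By (2.2), $h_1\cdots h_e\,\eta$ is a nonzero regular section of $\omega_{\tilde S}(-a)$, where
$$a=re-2ru-M-1 .$$
Since $u\le M-1$, we have $a\ge g+1$. Hence $S$ is of general type. Multiplying this section by the forms of degree $a$ shows that $p_g(S)\ge a+1>g$. $\square$

For property 2 we use sums of powers, following Masuda and Noguchi [8] and Shiffman and Zaidenberg [10]. We need two known results.

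- (Fujimoto [5], Green [6].) Suppose that $u_1^b+\dots+u_q^b=0$ for entire functions $u_i$, and that $b\ge q^2$. Then every nonzero $u_i$ is a constant multiple of some $u_j$ with $j\neq i$.
- (Brody [1]; see also [7], Chapter 3.) A compact complex space is hyperbolic if and only if every holomorphic map from $\mathbb C$ to it is constant. In a proper holomorphic family, the set of points with hyperbolic fibre is open in the classical topology.

**Lemma 2.4.** *For $b\ge(4M+r)^2$, property 2 holds on a nonempty subset of $R_b^{r+1}$ which is open in the classical topology.*

**Proof:** By Brody's theorem and the compactness of $\mathbb P^r$, it is enough to find one tuple with property 2. Put $q=4M+r$, take general linear forms $\ell_1,\dots,\ell_q$, and set
$$f_j=\sum_{i=1}^q i^j\ell_i^b\qquad(0\le j\le r).$$
A nonzero polynomial of degree at most $r$ has at most $r$ roots. So in a nontrivial combination $f$ of the $f_j$, the set $I$ of indices $i$ with nonzero coefficient has at least $4M$ elements.

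Suppose that $f$ vanishes on a nonconstant entire curve. Then on this curve each $\ell_i$ with $i\in I$ is either zero or a constant multiple of another one. The same relations hold on a line joining two points of the curve.

For a fixed line, the vanishing of a form imposes two conditions on $(\ell_1,\dots,\ell_q)$, and the proportionality of $c\ge2$ forms imposes $c-1$ conditions. In total there are at least $|I|/2\ge2M$ conditions. Lines depend on only $2M-2$ parameters, so for general $\ell_i$ no such line exists. $\square$

**Proof** (of Proposition 2.1): By Lemma 2.3, the very general points of the open set in Lemma 2.4 are admissible. They are Zariski dense by Baire's theorem. $\square$

## 3. Construction of the variety $X$

Let $Y$ be as in the Theorem, and put
$$r=2N+1,\qquad k=r+1,\qquad Q=(\mathbb P^1)^k .$$
Fix an integer $b$ for which Proposition 2.1 holds both with $M=2^k-1$ and with $M=N-1$. We write $\mathcal O(b)$ for $\mathcal O(b,\dots,b)$ on a product of projective lines, and also for its pull-backs.

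We say that some sections of a line bundle *separate* a subscheme $\xi$ of length 2 if they span the space of sections on $\xi$. The following remark will be used twice.

$(*)$ *If a vector space of sections separates $\xi$, then the $(r+1)$-tuples of its elements which do not separate $\xi$ form a subset of codimension $r$.*

Indeed, this is the codimension of the matrices of rank at most 1 among all $2\times(r+1)$ matrices.

For $0\le j<k$, let $Q_j^{[2]}$ be the variety of length 2 subschemes of $Q$ lying in a fibre of the projection to the first $j$ factors. It has dimension $2k-j$.

**Lemma 3.1.** *There are admissible sections $f_0,\dots,f_r\in H^0(Q,\mathcal O(b))$ such that:*

(a) *their common zero scheme $B$ is finite and reduced;*

(b) *every section of $\mathcal O(b)$ vanishing on $B$ is a linear combination of the $f_i$;*

(c) *for each $j$, the elements of $Q_j^{[2]}$ not separated by the $f_i$ form a set of dimension at most $2k-j-r$;*

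(d) *the fibres of $(f_0:\dots:f_r):Q\setminus B\to\mathbb P^r$ have dimension at most 1.*

**Proof:** Under the Segre embedding $Q\subset\mathbb P^{2^k-1}$, every section of $\mathcal O(b)$ is the restriction of a form of degree $b$. So the admissible tuples on $Q$ are Zariski dense. A general tuple satisfies (a) by Bertini's theorem and (c) by $(*)$.

Statement (b) follows from the Koszul resolution of the ideal of $B$, since $H^i(Q,\mathcal O(-ib))=0$ for $1\le i<k$. For (d), note that one of the ample divisors $\{f_i=0\}$ meets the closure of a given fibre only in points of $B$. $\square$

Choose distinct points $y_p\in Y$, one for each $p\in B$, and let $\mathfrak m_p$ be their maximal ideals. Let $T\subset Y$ be the finite subscheme defined by the ideals $\mathfrak m_p^{b+2}$. Denote by $E=\sum_pE_p$ the exceptional divisor of the blow-up of $Y$ at the points $y_p$. An element of
$$J=\bigoplus_{p\in B}\mathfrak m_p^b/\mathfrak m_p^{b+2}$$
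defines a section of $\mathcal O(-bE)$ on the scheme $2E$. Its restriction to $E_p\simeq\mathbb P^{N-1}$ is the leading form of its $p$-th component. We also fix a trivialization of $\mathcal O(b)$ near each $p\in B$.

**Lemma 3.2.** *There is a morphism $\gamma:T\to Q$ with $\gamma(y_p)=p$ such that the functions $f_i\circ\gamma$ lie in $J$, separate every length 2 subscheme of $2E$, and are admissible on each $E_p$.*

**Proof:** Let $t_1,\dots,t_N$ be local coordinates at $y_p$, and consider the chart of the blow-up in which $E$ has equation $t_1=0$. After division by $t_1^b$, the space $J$ contains the functions
$$1,\quad t_1,\quad t_2/t_1,\ \dots,\ t_N/t_1 .$$
Any two points of $E_p$ lie in a common chart of this kind, and the summands of $J$ are independent. Hence $J$ separates all length 2 subschemes of $2E$.

These subschemes form a family of dimension at most $2N<r$. By $(*)$, a general tuple $(G_0,\dots,G_r)\in J^{r+1}$ separates all of them. By Proposition 2.1 we can choose such a tuple which is admissible on each $E_p$.

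By Lemma 3.1(a), the $f_i$ are local coordinates of $Q$ at each $p\in B$. So the equations $f_i\circ\gamma=G_i$ define the required morphism. $\square$

Write $\gamma=(\gamma_1,\dots,\gamma_k)$. Let $H$ be a very ample line bundle on $Y$. Choose $m>b$ so large that $\mathcal I_T\otimes H^{m-1}$ is globally generated and $H^1(\mathcal I_T\otimes H^m)=0$. For $1\le j\le k$ put $W_j=Y\times(\mathbb P^1)^j$, and let
$$V_j\subset H^0\big(W_j,\;H^m\boxtimes\mathcal O(m,\dots,m,1)\big)$$
be the space of sections vanishing on the subscheme
$$\{(y,w_1,\dots,w_j): y\in T,\ w_j=\gamma_j(y)\}.$$
The space $V_j$ contains the products of sections of $\mathcal I_T\otimes H^{m-1}$ with sections of the very ample bundle $H\boxtimes\mathcal O(m,\dots,m,1)$. Consequently:

$(**)$ *$V_j$ restricts surjectively to every subscheme of $W_j$ of length at most 2 lying over $Y\setminus T$.*

Take a general element $(\Phi_1,\dots,\Phi_k)$ of $V_1\times\dots\times V_k$. Put $X_0=Y$, and let $X_j\subset W_j$ be the zero scheme of $\Phi_1,\dots,\Phi_j$. The equation $\Phi_j$ is linear in $w_j$, so $X_j$ is the total space of a pencil on $X_{j-1}$.

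**Lemma 3.3.** (a) *$X_j$ is smooth and irreducible. The map $X_j\to Y$ is an isomorphism over a neighbourhood of $T$, and the preimage of $T$ is the graph of $(\gamma_1,\dots,\gamma_j)$.*

(b) *The pull-back map $H^0((\mathbb P^1)^j,\mathcal O(b))\to H^0(X_j,\mathcal O(b))$ is an isomorphism.*

**Proof:** We use induction on $j$, the case $j=0$ being trivial.

By the choice of $m$ there are $F_0,F_1\in H^0(H^m)$ without common zero on $T$ such that $(F_0:F_1)|_T=\gamma_j$. Multiplying the equation of this pencil by any section of $\mathcal O(m,\dots,m)$ on $(\mathbb P^1)^{j-1}$ gives an element of $V_j$. It follows that the two coefficients of the general $\Phi_j$, regarded as a linear form in $w_j$, do not both vanish at the point of $X_{j-1}$ over $y_p$. Near that point $X_j$ is therefore the graph of a morphism to $\mathbb P^1$, and this morphism agrees with $\gamma_j$ over $T$.

Away from these points $X_j$ is smooth by $(**)$ and Bertini's theorem. It is connected because it is an ample divisor in $X_{j-1}\times\mathbb P^1$. This proves (a).

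For (b), let $A$ be the restriction of $H^m\boxtimes\mathcal O(m-b,\dots,m-b)$ to $X_{j-1}$. On $X_{j-1}\times\mathbb P^1$ we have the exact sequence
$$0\longrightarrow A^{-1}\boxtimes\mathcal O(b-1)\longrightarrow\mathcal O(b)\longrightarrow\mathcal O_{X_j}(b)\longrightarrow0. \tag{3.1}$$
Since $A$ is ample and $N\ge2$, Kodaira vanishing gives $H^0(A^{-1})=H^1(A^{-1})=0$. The Künneth formula and (3.1) then give
$$H^0(X_j,\mathcal O(b))=H^0(X_{j-1},\mathcal O(b))\otimes H^0(\mathbb P^1,\mathcal O(b)). \qquad\square$$

Let $X$ be the blow-up of $X_k$ at the points lying over the $y_p$. It is smooth and maps birationally to $Y$. By Lemma 3.3(a) we may identify a neighbourhood of its exceptional divisor with a neighbourhood of $E$. Let $\psi:X\to Q$ be the projection and define
$$L=\psi^*\mathcal O(b)\otimes\mathcal O_X(-bE).$$
By Lemma 3.2 the sections $\psi^*f_i$ define sections $\tilde f_i$ of $L$, whose restrictions to $2E$ are the $f_i\circ\gamma$.

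**Proposition 3.4.** *The sections $\tilde f_0,\dots,\tilde f_r$ form a basis of $H^0(X,L)$.*

**Proof:** They are independent by Lemma 3.3(b). A section of $L$ gives a section of $\mathcal O(b)$ on $X_k$ which vanishes at the blown-up points. By Lemma 3.3(b) it comes from a section on $Q$, and that section vanishes on $B$. Lemma 3.1(b) completes the proof. $\square$

## 4. The embedding and its hyperplane sections

We keep the notation of section 3. It remains to see that $|L|$ embeds $X$ and that admissibility carries over from $Q$ and $E$ to $X$.

**Proposition 4.1.** *For general $(\Phi_1,\dots,\Phi_k)$ the line bundle $L$ is very ample.*

**Proof:** We show that the $\tilde f_i$ separate every subscheme $\xi\subset X$ of length 2. If $\xi$ is supported on $E$, then it is contained in $2E$, and Lemma 3.2 applies.

Suppose next that $\xi$ is disjoint from $E$. Then it is a subscheme of $(Y\setminus T)\times Q$. By $(**)$, a given length 2 subscheme $\xi$ of this product lies in $X_k$ exactly for the tuples $(\Phi_j)$ in a linear subspace of codimension
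$$c(\xi)=\sum_{j=1}^k\operatorname{length}(\text{image of }\xi\text{ in }W_j).$$
So it suffices to divide the subschemes not separated by the $f_i$ into finitely many families, each of dimension less than the corresponding $c(\xi)$. A morphism either embeds $\xi$ or contracts it to a point, which leaves three cases.

1. *$\xi$ is contracted in $Q$.* These subschemes depend on $2N+k$ parameters. They embed in $Y$, so $c(\xi)=2k>2N+k$.

2. *$\xi$ embeds in both $Q$ and $Y$.* Then $\xi$ is the graph of a morphism from a length 2 subscheme of $Q$ to $Y$. By Lemma 3.1(c), the unseparated ones depend on at most $(2k-r)+2N$ parameters. This is less than $c(\xi)=2k$.

3. *$\xi$ is contracted in $Y$.* Let $j$ be maximal such that its image in $Q$ belongs to $Q_j^{[2]}$. Then $c(\xi)=j+2(k-j)=2k-j$. By Lemma 3.1(c), the unseparated ones depend on at most $N+2k-j-r$ parameters, which is again smaller.

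In particular the $\tilde f_i$ have no common zero, so they define a morphism $\iota:X\to\mathbb P^r$.

Finally we must show that $\iota(X\setminus E)$ does not meet $\iota(E)$. The set $\iota(E)$ has dimension $N-1$ and depends only on $\gamma$, not on the $\Phi_j$. By Lemma 3.1(d), its preimage $\Sigma$ in $Q\setminus B$ has dimension at most $N$. Thus $(Y\setminus T)\times\Sigma$ has dimension at most $2N<k$. By $(**)$ each of its points imposes $k$ conditions on $(\Phi_1,\dots,\Phi_k)$. Hence a general $X_k$ does not meet it. $\square$

**Proof** (of the Theorem): By Propositions 3.4 and 4.1, $L$ is very ample and $h^0(L)=r+1=2N+2$. Every $D\in|L|$ is defined by a nontrivial combination $\sum\lambda_i\tilde f_i$. Put $f=\sum\lambda_if_i$, so that $f$ vanishes on $\psi(D)$.

We have $\psi(E)=B$ and $\psi(X\setminus E)\subset Q\setminus B$. On $X\setminus E$ the embedding $\iota$ equals $(f_0:\dots:f_r)\circ\psi$, so $\psi$ is injective there.

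Let $S\subset D$ be a subvariety. If $S\not\subset E$, then $S$ is birational to $\psi(S)$, and the conclusion of (a) follows from the admissibility of the $f_i$ on $Q$. If $S\subset E_p$, it follows from the admissibility of the $\tilde f_i$ on $E_p$.

Now let $h:\mathbb C\to D$ be holomorphic. By admissibility on $Q$, the map $\psi\circ h$ is constant. If its value is not in $B$, then $h$ is constant because $\psi$ is injective outside $E$. Otherwise $h$ takes values in some $D\cap E_p$, and it is constant by admissibility on $E_p$. Brody's theorem now gives (b). $\square$

## 5. Comparison with hypersurfaces in projective space

For $X=\mathbb P^{n+1}$ the linear systems are large enough to contain a smooth member with a rational divisor. One such member accounts for all genera in codimension at least 2.

**Proposition 5.1.** *For all $n\ge2$ and $d\ge1$ there is a smooth hypersurface $D\subset\mathbb P^{n+1}$ of degree $d$ which contains a rational divisor and a birational copy of every variety of dimension at most $n-2$. Hence the assertion of the Conjecture holds for $X=\mathbb P^{n+1}$ whenever $s\le n-2$ or $g=0$.*

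**Proof:** The case $d=1$ is clear. For $d\ge2$ consider the linear system of forms
$$x_0F(x_1,\dots,x_n)+G(x_1,\dots,x_n)+x_{n+1}P(x_0,\dots,x_{n+1}),$$
where $F$ and $P$ have degree $d-1$ and $G$ has degree $d$. Its only base point is $(1:0:\dots:0)$, and the member $x_{n+1}x_0^{d-1}$ is smooth there. By Bertini's theorem a general member $D$ is smooth.

The equations $x_{n+1}=0$, $x_0=-G/F$ embed the open set $U=\{F\ne0\}\subset\mathbb P^{n-1}$ into $D$. The closure of its image is a rational divisor.

A variety of dimension $s\le n-2$ is birational to a hypersurface in $\mathbb P^{s+1}$, and hence to a subvariety of $\mathbb P^{n-1}$. After a projective transformation this subvariety meets $U$. Finally, the product of a curve of genus $g$ with $s-1$ elliptic curves has dimension $s$ and geometric genus $g$. $\square$
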